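# ON FUNCTIONAL CONVERGENCE FOR MANY-SERVER QUEUES IN HEAVY TRAFFIC

Claude

*Autonomous unpublished manuscript*

For the $G/GI/n$ queue with arbitrary loading, Puhalskii and Reed proved that the finite-dimensional distributions of the centered and normalized number of customers converge. They obtained functional convergence under an additional condition and conjectured that $M_1$-convergence holds more generally. We show that the completed graphs always converge. We give necessary and sufficient conditions for compact convergence, for $J_1$- and $M_2$-convergence and, when the noise is nondegenerate, for $M_1$-convergence. No restriction is added on the service time distribution or on the fluid limit. An extension to heavy-tailed arrivals is also given.

## 1. Introduction

Functional limit theorems for critically loaded many-server queues go back to Halfin and Whitt [2], who considered exponential service times. Deterministic service was studied by Jelenković, Mandelbaum and Momčilović [3], and general service by Reed [11] and by Kaspi and Ramanan [5]. Liu and Whitt [6] let the system alternate between underload and overload, assuming exponential service and isolated switching times.

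Puhalskii and Reed [10] allow both arbitrary loading and general service times. Their main theorem gives convergence of finite-dimensional distributions. It gives compact convergence under a further condition, (2.6) below. If the service time distribution has an atom, that condition fails as soon as the fluid limit passes continuously through the critical level. For one such example they sketch a proof of convergence in Skorohod's $M_1$-topology, and they conjecture that this holds more generally.

Our aim is to determine which functional limit theorems hold under the hypotheses of [10]. Theorem 2.1 gives one that needs no further condition: the completed graphs converge in the Hausdorff metric. Theorem 2.2 characterizes compact, $J_1$- and $M_2$-convergence. Theorem 2.3, the main result, gives two conditions on the fluid limit, the service time distribution and the jumps of the driving noise. Together they are sufficient for $M_1$-convergence, and they are necessary if the limit of the arrival processes has a Brownian component. This identifies the range of validity of the conjecture.

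The conjecture turns out to be true, at every load and every initial population, when the arrival rate is constant and the initial residual service times are in equilibrium. It is false in general. It fails for a critically loaded $M/D/n$ queue, and it can fail when the fluid limit meets the critical level only at two transversal crossings.

The stochastic input to our proofs is the convergence of the driving noise proved in [10]. We combine it with monotone convergence of difference quotients, a device familiar from the work of Mandelbaum and Massey [7] and Mandelbaum and Ramanan [8] on reflection maps, where semicontinuous limits also occur. For graph convergence as a substitute for the Skorohod topologies, see Whitt [14], Chapter 15, and Bücher, Segers and Volgushev [1]. To obtain exact criteria, we read the limit equation as an optimal stopping problem and construct perturbations of the noise that isolate each possible obstruction.

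Section 2 states and discusses the results. Section 3 derives them from a deterministic theorem, which is proved in Section 4. Appendix A contains the comparison lemmas.

*Notation and conventions.* We write $b^-=(-b)^+$ and set $\infty\cdot0=0$. Functions on $\mathbb R_+$ are extended by zero to negative arguments. We let $\Delta x(t)=x(t)-x(t-)$, $\|x\|_T=\sup_{[0,T]}|x|$ and $\int_0^t=\int_{[0,t]}$. A time subscript denotes reversal: $x_t(s)=x(t-s)$ and $x_{t-}(s)=x((t-s)-)$ for $s\ge0$. Distribution functions are identified with measures, and $F*x(t)=\int x_t\,dF$.

The set of right-continuous functions on $\mathbb R_+$ with left-hand limits is $\mathbb D$. With the topology of compact convergence it is denoted $\mathbb D_c$. Its subset $\mathbb C_0$ consists of the continuous functions vanishing at zero. The notation $u,v\rightrightarrows t$ means that $u,v\ge0$ tend to $t$, with $u$ strictly between $t$ and $v$.

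## 2. Main results

### 2.1. Modes of convergence

Convergence in distribution in $\mathbb D_c$ is understood in the sense of [13]. For $x\in\mathbb D$, the completed graph $\Gamma_T(x)$ is the graph of $x$ over $[0,T]$, with vertical segments inserted at the jumps in $(0,T]$. We have $x^n\to x$ in $M_2$ if $\Gamma_T(x^n)\to\Gamma_T(x)$ in the Hausdorff metric for every continuity point $T>0$ of $x$.

Taking suprema over $0\le t_1<t_2<t_3\le T$ with $t_3-t_1\le\delta$, put

$$w_T(x,\delta)=\sup\operatorname{dist}\big(x(t_2),[x(t_1)\wedge x(t_3),\,x(t_1)\vee x(t_3)]\big),$$

$$w'_T(x,\delta)=\sup\,|x(t_2)-x(t_1)|\wedge|x(t_3)-x(t_2)|.$$

Then $x^n\to x$ in $M_1$ if and only if $x^n\to x$ pointwise on a dense set containing $0$ and $\lim_{\delta\to0}\limsup_n w_T(x^n,\delta)=0$ for all $T$. The same statement with $w'_T$ characterizes $J_1$-convergence; see [12] and [14], Theorem 12.5.1. By compactness, it is enough to check the condition on the modulus for triples converging to each fixed $t$. When it holds for these triples we say that the oscillation vanishes at $t$. Each of compact, $J_1$-, $M_1$- and $M_2$-convergence implies the next.

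### 2.2. Limit theorems for the many-server queue

The model is that of [10]. The $n$th system has $n$ servers and serves customers in order of arrival. It starts with $Q_0^n$ customers, and those in service have residual service times $\tilde\eta_1,\tilde\eta_2,\dots$. All other service times $\eta_1,\eta_2,\dots$ are i.i.d. with distribution $F$, where $F(0)<1$. The arrival process is $E^n$. These four entities are independent. The number of customers present at time $t$ is $Q^n(t)$, as specified by equations (2.2a)–(2.2c) of [10].

Let $\tilde F^n$ be the empirical distribution function of $\tilde\eta_1,\dots,\tilde\eta_n$. Throughout this subsection we assume the hypotheses of Theorem 2.2 of [10]. That is, for some $q_0\ge0$, some distribution function $\tilde F$ and some nondecreasing $e\in\mathbb D$, the quantities

$$X_0^n=\sqrt n\,(Q_0^n/n-q_0),\qquad S^n=\sqrt n\,(\tilde F^n-\tilde F),\qquad Y^n=\sqrt n\,(E^n/n-e)$$

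converge in distribution in $\mathbb R$, $\mathbb D_c$ and $\mathbb D_c$ to separable random elements $X_0$, $S$ and $Y$. The fluid limit $q\in\mathbb D$ solves

$$q=q_0-(q_0-1)^+F-(q_0\wedge1)\tilde F+e-F*e+F*(q-1)^+.\tag{2.1}$$

On $\mathbb R_+$ we put $z=q-1$ and $X^n=\sqrt n\,(Q^n/n-q)$.

For $c\in\mathbb R$ and $b\in[-\infty,\infty]$, let

$$g(c,b)=c^+-c^+\wedge b^--c^-\wedge b^+.\tag{2.2}$$

This equals $(c+b)^+-b^+$ when $b$ is finite. For $x\in\mathbb D$ and $0<r\le\infty$, let $\Psi_rx$ be the unique locally bounded Borel solution $y$ of

$$y=x+F*g(y,rz).\tag{2.3}$$

Equation (3.21) and Theorem 3.1 of [10] state that

$$X^n=\Psi_{\sqrt n}W^n,\tag{2.4}$$

where the $W^n$ converge in distribution in $\mathbb D_c$ to the separable random element

$$W=L_0(1-F)+(X_0-L_0)(1-\tilde F)-\sqrt{q_0\wedge1}\,S+Y-F*Y+Z.\tag{2.5}$$

Here $L_0=g(X_0,\infty(q_0-1))$. The process $Z$ is centered Gaussian, with covariance $\int_0^sF(s-u)(1-F(t-u))\,d\mathbf a(u)$ for $s\le t$, where $\mathbf a=(q_0-1)^++e-z^+$. It is continuous if $F$ or $\mathbf a$ is. The elements $X_0,S,Y,Z$ are independent. (In [10], $S$ appears with the opposite sign. Nothing below depends on this.)

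The finite-dimensional limit found in [10] is $X=\Psi_\infty W$. The condition used there for compact convergence is

$$\lim_{\varepsilon\to0}\sup_{t\le T}F\{s:0<|z(t-s)|<\varepsilon\}=0\qquad\text{for all }T.\tag{2.6}$$

Let $\check X$ solve (2.3) with $r=\infty$ and with $x$ and $z$ replaced by $W(\cdot-)$ and $z(\cdot-)$. Put $\overline X(t)=X(t)\vee\check X(t)$ for $t>0$, and $\overline X(0)=X(0)$. Let $\underline X^T$ be the largest lower semicontinuous minorant of $X$ on $[0,T]$.

**Theorem 2.1.** *For every $T>0$, the sets $\Gamma_T(X^n)$ converge in distribution, for the Hausdorff metric, to*

$$\Gamma_T=\{(t,b):0\le t\le T,\ \underline X^T(t)\le b\le\overline X(t)\}.$$

*In particular, $(\inf_{[0,T]}X^n,\sup_{[0,T]}X^n)$ converges in distribution to $(\inf_{[0,T]}X,\sup_{[0,T]}\overline X)$.*

We call $X$ *spike-free* if it has one-sided limits everywhere, $X(0+)=X(0)$, and $\overline X(t)=X(t-)\vee X(t+)$ for all $t>0$. Some converse statements use the following nondegeneracy condition.

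**(N)** The support of the law of $W$ in $\mathbb D_c$ is invariant under translation by elements of $\mathbb C_0$.

The map $h\mapsto h-F*h$ takes $\mathbb C_0$ onto itself. Hence (N) holds if $Y$ has an independent summand that is a Brownian motion run by a strictly increasing clock from $\mathbb C_0$. This covers Poisson arrivals with a positive time-dependent rate, and renewal arrivals with positive finite variance.

**Theorem 2.2.**

1. *The $X^n$ converge in distribution in $J_1$ if and only if, a.s., for all $T$,*

$$\lim_{\varepsilon\to0}\sup_{t\le T}\int_0^t\mathbf 1_{\{|z(t-s)|<\varepsilon\}}\big(X(t-s)\operatorname{sgn}z(t-s)\big)^-dF(s)=0.\tag{2.7}$$

   *In that case they converge to $X$ in $\mathbb D_c$. If* (N) *holds, and either $q(0)\ne1$ or $F$ has no atoms, then* (2.7) *is equivalent to* (2.6).

2. *The $X^n$ converge in distribution in $M_2$ if and only if $X$ is spike-free a.s. The limit is then $X(\cdot+)$.*

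Two conditions govern $M_1$-convergence. The first rules out oscillation of $q$ near level 1. Call a function $f\ge0$ *steady* at $s$ if

$$\sup_{r>0}\big(1\wedge rf(u)-1\wedge rf(v)\big)\to0\qquad\text{as }u,v\rightrightarrows s.$$

Equivalently, on each side of $s$, either $f$ vanishes near $s$, or $f$ is positive near $s$ and $\liminf f(v)/f(u)\ge1$.

**(R)** (i) For every $t>0$, every interval $I\subset[0,t)$, single points included, and both signs,

$$\Lambda_I^\pm(u,v):=\sup_{r>0}\int_I\big(1\wedge rz^\pm(u-s)-1\wedge rz^\pm(v-s)\big)\,dF(s)\to0\qquad\text{as }u,v\rightrightarrows t.$$

(ii) If $F$ has an atom, then $(W(0)z)^-$ is steady at $0$ a.s.

The second condition rules out spikes. Let $\sigma_k=\eta_1+\dots+\eta_k$, with $\sigma_0=0$. For $t>0$, a Borel set $B\subset[0,t)$ and a Borel function $f$, put

$$\mu_B=\sum_{k\ge0}\mathbf P(\sigma_1,\dots,\sigma_k\in B,\ \sigma_k\in\cdot\,),\qquad \nu_B=\mu_B*F,$$

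$$\operatorname{err}_B(f)=\nu_B(B\cap\{f<0\})+\nu_B\big(([0,t)\setminus B)\cap\{f>0\}\big).$$

One should think of a walk running backward in time, which must continue where $q>1$ and must stop where $q<1$. The set $B$ is a rule for continuing, and $\operatorname{err}_B(z_t)$ is its expected number of violations.

We say that $B$ is of type 1, 2, 3 or 4 if, respectively,

$$\lim_{u\uparrow t}\operatorname{err}_B(z_u)=0,\qquad \operatorname{err}_B(z_{t-})=0,\qquad \operatorname{err}_B(z_t)=0,\qquad \lim_{u\downarrow t}\operatorname{err}_B(z_u)=0.$$

By Fatou's lemma, type 1 implies type 2, and type 4 implies type 3. Put $V_i(B)=-\infty$ if $B$ is not of type $i$. Otherwise, with $L=g(X,\infty z)$, the values are $V_1(B)=0$, $V_2(B)=0$,

$$V_3(B)=\int\Delta W(t-s)\,d\mu_B(s)+\nu_B\{t\}L(0),$$

$$V_4(B)=\int\Delta W(t-s)\,d\mu_B(s)+\nu_B\{t\}L(0+).$$

If $F$ has no atoms, the last terms are zero. If it has an atom, (R) ensures that $L(0+)$ exists; see Section 4.3.

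**(S)** $X(0+)=X(0)$ a.s. and, for every $t>0$ and every Borel $B\subset[0,t)$,

$$V_2(B)\vee V_3(B)=V_1(B)\vee V_4(B)\quad\text{a.s.}$$

**Theorem 2.3.** *If* (R) *and* (S) *hold, then $X$ has one-sided limits a.s. and the $X^n$ converge in distribution to $X(\cdot+)$ in $M_1$. Conversely, if* (N) *holds and the $X^n$ converge in distribution in $M_1$, then* (R) *and* (S) *hold.*

The values of $X$ and $L$ at $0$ and $0+$ depend only on $W(0)$. Thus (R) and (S) involve $W$ only through its jumps. The equality $X(0+)=X(0)$ is automatic if $F(0)=0$ or $q(0)\neq1$. Some nondegeneracy is unavoidable in the converse, because $W=0$ gives $X^n\to0$ for every fluid limit.

The criterion simplifies when the *data are continuous*, by which we mean that $e,\tilde F\in\mathbb C_0$ and $Y,S\in\mathbb C_0$ a.s. If $z^+$ and $z^-$ are steady at $s>0$, then $z$ has a constant sign $\epsilon_-(s)\in\{-1,0,1\}$ just before $s$ and a constant sign $\epsilon_+(s)$ just after $s$.

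A *chain* from $t$ to $s>0$ is a sequence $t=t_0,t_1,\dots,t_k=s$, with $k\ge1$, such that each $t_{i-1}-t_i$ is an atom of $F$ and $q\ge1$ at the interior points $t_1,\dots,t_{k-1}$. A *resonance* is a pair of chains from a common time to times $s_-$ and $s_+$ such that:

- $z(s_\pm)=0$ and $\epsilon_\pm(s_\pm)\ne0$;
- if $\epsilon_\pm(s_\pm)=1$, then $s_\pm$ is not an interior point of either chain;
- if $s_-=s_+$, then $\epsilon_-(s_-)=\epsilon_+(s_+)$.

**Corollary 2.1.** *Suppose that the data are continuous and $q_0\ne1$. Suppose also that $F$ has no singular continuous part or that $\{q=1\}$ has countable boundary. Then* (R) *and* (S) *both hold if and only if either $F$ has no atoms, or $z^+$ and $z^-$ are steady at every $s>0$ and there is no resonance.*

When $F$ has an atom, touching level 1 at an isolated time without crossing it produces a resonance. If all visits to level 1 are isolated crossings, there is a resonance exactly when two different crossings can be reached by chains from a common time. (Label the later crossing $s_-$ if it is upward and $s_+$ if it is downward.) This requires the difference of the two times to lie in the group generated by the atoms of $F$.

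**Corollary 2.2.** *Suppose that the data are continuous, $F(0)=0$, $F$ has mean $m<\infty$, $\tilde F(t)=m^{-1}\int_0^t(1-F(s))\,ds$ and $e(t)=\lambda t$. Then, for all $\lambda\ge0$ and $q_0\ge0$, the $X^n$ converge in distribution to $X(\cdot+)$ in $M_1$.*

The example in [10] is the case $q_0=0$, $\lambda=1$, $F=\delta_2$. In each of the next three examples the arrivals are Poisson and, by Theorem 2.2, even $M_2$-convergence fails.

*Example 2.1.* Let $Q_0^n=n$ and $\eta_i=\tilde\eta_i=1$, and let the arrival rate be $n$. Then $z(t)=t-\lfloor t\rfloor$ and $W(t)=Y(t)-Y(t-1)$, where $Y$ is a Brownian motion. Equation (2.3) gives $X(t)=Y(t)$ for noninteger $t$, while $X(2)=Y(2)+Y(1)^-$. There is a spike at time 2 with probability $1/2$.

*Example 2.2.* Let $F=\delta_1$ and $Q_0^n=\lfloor n/2\rfloor$, and let the $\tilde\eta_i$ be i.i.d. uniform on $[0,1]$. Let the arrival rate be $3n/2$ until time $11/10$ and $n/4$ afterward. By (2.1), $q$ interpolates linearly between

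$$(0,\tfrac12),\quad(1,\tfrac32),\quad(\tfrac{11}{10},\tfrac32),\quad(\tfrac32,1),\quad(2,\tfrac78),\quad(\tfrac52,\tfrac14)$$

and is constant thereafter. It meets level 1 only at $1/2$ and $3/2$, where it crosses with nonzero slopes. The left limit, the value and the right limit of $X-W$ at $5/2$ are

$$W(3/2),\qquad \big(W(3/2)+W(1/2)^+\big)^+,\qquad 0.$$

There is a spike when $W(1/2)>0$ and $W(3/2)>0$, an event of positive probability.

*Example 2.3.* Let $\kappa$ be the Cantor distribution on the Cantor set $C\subset[0,1]$, and let $F$ be its translate to $[2,3]$. Take $Q_0^n=n$, i.i.d. uniform $\tilde\eta_i$, and mean arrival function $ne$, where $e(t)=t-\operatorname{dist}(t,C)/2$. Then $z=-\operatorname{dist}(\cdot,C)/2$ on $[0,1]$, so that

$$X(3)=W(3)+\int W^+d\kappa.$$

By Fubini's theorem, $\kappa(C-h)=0$ for almost all $h$. Along such $h$, we have $X(3+h)\to W(3)$ as $h\to0$ from either side. So $X$ fails to be spike-free with positive probability, although $F$ is continuous.

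In particular, (2.6) fails here. The assertion in Lemma B.3 of [10] that (2.6) holds for all continuous $F$ therefore needs a further hypothesis, such as absolute continuity. We do not use that lemma.

### 2.3. An extension

Pang and Whitt [9] allow the arrival processes to converge only in $M_1$, on a scale larger than $\sqrt n$, for critically loaded queues with exponential service. See [4] for recent work on heavy-tailed batch arrivals. Our method covers general service times and loading.

Let $c_n/\sqrt n\to\infty$ and $c_n/n\to0$. Redefine

$$X_0^n=(Q_0^n-nq_0)/c_n,\qquad Y^n=(E^n-ne)/c_n,\qquad X^n=(Q^n-nq)/c_n,$$

and keep the hypothesis on $S^n$.

**Theorem 2.4.** *Suppose that the $X_0^n$ converge in distribution to $X_0$, and that the $Y^n$ converge in distribution in $M_1$ to $Y$, where $Y(0)=0$. Suppose that for each $h>0$, a.s., $Y$ has no jump at $h$ and no two jumps at distance $h$, as is the case for Lévy processes. Let $W'=L_0(1-F)+(X_0-L_0)(1-\tilde F)$, and assume* (R) *and* (S) *with $W'$ in place of $W$. Then the $X^n$ converge in distribution in $M_1$ to $X(\cdot+)$, where $X=\Psi_\infty(W'+Y-F*Y)$.*

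## 3. Proofs of the main results

### 3.1. Preliminaries

We use the renewal measure $U$, the operator $P$, the spaces $\mathbb B$ and $\mathbb B_t$, the seminorm $\|\cdot\|_U$ and the functional $\Phi$ from Appendix A. For $x\in\mathbb D$, write $y^r=\Psi_rx$ and $y=\Psi_\infty x$. Define $\check y$, $\overline y$ and $\underline y^T$ from $x$ as their capital counterparts were defined from $W$. Time reversal gives

$$y^r(t)=\Phi(x_t,rz_t),\qquad \check y(t)=\Phi(x_{t-},\infty z_{t-}).\tag{3.1}$$

The function $g(c,rb)$ is continuous and nonincreasing in $r\in(0,\infty]$. By (A.2) and dominated convergence, $y^r\in\mathbb D$ for finite $r$, with $y^r(t-)=\Phi(x_{t-},rz_{t-})$. For the same reasons, $y^r(t)$ is continuous in $r$, and $y^r(t)\downarrow y(t)$ and $y^r(t-)\downarrow\check y(t)$ as $r\uparrow\infty$. Also,

$$\|\Psi_rx-\Psi_rx'\|_T\le U(T)\|x-x'\|_T,\qquad 0<r\le\infty,\tag{3.2}$$

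and the same bound holds for $\check y$. Since $y\le y^r\le y^R$ for $r\ge R$,

$$\limsup_{r\to\infty,\,u\downarrow t}y^r(u)\le y(t),\qquad \limsup_{r\to\infty,\,u\uparrow t}y^r(u)\le\check y(t).\tag{3.3}$$

Put $p=(y\operatorname{sgn}z)^-$ and $p^r=(p-r|z|)^+$. Then $p^r=g(y,rz)-g(y,\infty z)$, so (A.2) yields

$$F*p^r\le y^r-y\le U*F*p^r.\tag{3.4}$$

Given $x^\circ\in\mathbb D$ and $j\in\mathbb N$, let $x^{j,\pm}(t)=x^\circ(t)\pm M(1\wedge jt)$. By (A.2), we can choose $M$ so large that

$$\pm\Psi_\infty x^{j,\pm}\ge1\quad\text{on }[1/j,j].\tag{3.5}$$

Let $\Sigma$ be the support of the law of $W$. By separability, a closed subset of $\mathbb D_c$ contains $W$ a.s. if and only if it contains $\Sigma$. By (3.2), the set of $x$ for which $y$ is spike-free is closed. So is the set of $x$ for which $y^r\to y$ in $\mathbb D_c$.

**Lemma 3.1.**

1. *If, for every $x\in\Sigma$, $y^r\to y(\cdot+)$ in one of the four topologies, then the $X^n$ converge in distribution to $X(\cdot+)$ in that topology.*
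2. *If the $X^n$ converge in distribution in $M_1$, then $w_T(y^r,\delta)\to0$ as $r\to\infty$ and $\delta\to0$, for all $T$ and $x\in\Sigma$. The same is true for $J_1$ and $w'_T$.*

*Proof.* Part 1 follows from (2.4), (3.2) and the extended continuous mapping theorem ([13], Theorem 1.11.1).

For part 2, suppose that $w_T(y^{r_k},\delta_k)>3\gamma>0$, where $r_k\to\infty$ and $\delta_k\to0$. Since $\Psi_{cr}(cx)=c\Psi_rx$ for $c>0$, (3.2) gives $\|y^{r'}-y^r\|_T\to0$ as $r'/r\to1$. After decreasing $\gamma$, we may therefore take $r_k=\sqrt{n_k}$ with $n_k\in\mathbb N$. The portmanteau theorem gives

$$\liminf_k\mathbf P\big(w_T(X^{n_k},\delta_k)>\gamma\big)\ge\mathbf P\big(\|W-x\|_T<\gamma/U(T)\big)>0.$$

On the other hand, $M_1$-convergence and the extended continuous mapping theorem imply that $w_T(X^{n_k},\delta_k)\to0$ in probability. This is a contradiction. The proof for $J_1$ is identical. □

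### 3.2. Proof of Theorem 2.1

As in Lemma 3.1, it suffices to prove that $\Gamma_T(y^r)$ converges to the corresponding set for each $x\in\mathbb D$. These sets lie in a common compact set. By (3.3) and the inequality $y^r\ge y$, every limit point $(t,b)$ of points of $\Gamma_T(y^r)$ satisfies $\underline y^T(t)\le b\le\overline y(t)$.

Conversely, take such a pair $(t,b)$ and $\delta>0$. The part of $\Gamma_T(y^r)$ over $[t-\delta,t+\delta]$ is connected and reaches height $\overline y(t)$. For large $r$ it also goes below $\underline y^T(t)+\delta$, by pointwise convergence. Hence it passes within $2\delta$ of $(t,b)$. These two facts give Hausdorff convergence. □

### 3.3. Proof of Theorem 2.2

On $[0,T]$ we have

$$p\mathbf 1_{\{|z|<\varepsilon\}}-r\varepsilon\le p^r\le p\mathbf 1_{\{|z|<\|y\|_T/r\}}.$$

By (3.4), condition (2.7) for $y$ is therefore equivalent to compact convergence of $y^r$ to $y$. Lemma 3.1 now gives the sufficiency of (2.7).

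Suppose that compact convergence fails for some $x\in\Sigma$. By pointwise convergence and (3.3), there are $\gamma>0$ and a strictly monotone sequence $u_k\to t$ with $y(u_k)<b-3\gamma$. Here $b=y(t)$ if $u_k\downarrow t$, and $b=\check y(t)$ if $u_k\uparrow t$. For every finite $r$, we have $\lim_ky^r(u_k)\ge b$.

Given $j$, choose $R\ge j$ with $y^R(u_j)<b-3\gamma$, and then $k>j$ with $y^R(u_k)>b-\gamma$. By continuity in $r$, there is $r>R$ with $y^r(u_k)=b-2\gamma$. Finally, choose $l>k$ with $y^r(u_l)>b-\gamma$. The points $u_j,u_k,u_l$ show that $w'_{t+1}(y^r,|u_j-t|)\ge\gamma$ for large $j$. By Lemma 3.1, the $X^n$ do not converge in $J_1$.

Condition (2.6) implies (2.7) because $X$ is locally bounded. Conversely, under (N), condition (2.7) holds for the paths in (3.5), with $x^\circ\in\Sigma$. This gives (2.6) with $s$ restricted to $t-s\ge1/j$. The remaining $s$ make a negligible contribution for large $j$ if $z(0)\ne0$ or $F$ has no atoms. Part 1 is proved.

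Suppose that $y$ is spike-free. By (3.3), $y(t)\ge y(t+)$. Hence the limit set of Theorem 2.1 is $\Gamma_T(y(\cdot+))$ whenever $y(\cdot+)$ is continuous at $T$. Lemma 3.1 gives the sufficiency in part 2.

Conversely, let the $X^n$ converge in $M_2$ to some $X'$. For all but countably many $T$, Theorem 2.1 shows that $\Gamma_T$ has the law of $\Gamma_T(X')$. So $\Gamma_T$ is a.s. the completed graph of a function in $\mathbb D$. It contains the graph of $X$, which therefore has the same one-sided limits as that function on $[0,T)$. Comparing the upper ends of the vertical sections shows that $X$ is spike-free. □

### 3.4. Proof of Theorem 2.3

Consider the property

$$\limsup_{r\to\infty,\ u,v\rightrightarrows t}\big(y^r(v)-y^r(u)\big)\le0\qquad\text{for all }t\ge0.\tag{3.6}$$

Letting $r\to\infty$ first, we see that (3.6) forces $y$ to have one-sided limits. The next theorem is proved in Section 4. In it, (R) and (S) are read with $x^\circ$ in place of $W$.

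**Theorem 3.1.** *Let $x^\circ\in\mathbb D$.*

1. *Condition* (R) *holds if and only if* (3.6) *holds for all $x\in x^\circ+\mathbb C_0$.*
2. *Under* (R), *condition* (S) *holds if and only if $y$ is spike-free for all $x\in x^\circ+\mathbb C_0$.*

Assume (R) and (S). The paths satisfying (R) form a closed set. Within it, each individual requirement in (S) defines a closed set. Hence all the requirements hold simultaneously for every $x\in\Sigma$. By Theorem 3.1, (3.6) holds and $y$ is spike-free. Let $r\to\infty$, and let $t_1<t_2$ tend to $t$.

If $t>0$ and $y(t+)\ge y(t-)$, then $y(t)=y(t+)=\overline y(t)$. In this case $y^r(t_1)\le y^r(t_2)+o(1)$. For $t_2<t$ this is (3.6). For $t_2\ge t$ it follows from (3.3), since $y^r(t_2)\ge y(t_2)\to\overline y(t)$.

If $t=0$, or if $y(t-)>y(t+)$, then $y^r(t_2)\le y^r(t_1)+o(1)$. For $t_1>t$ this is (3.6), and for $t_1=t$ it is (3.3). For $t_1<t$ it follows from (3.3), since $y^r(t_1)\ge y(t_1)\to y(t-)=\overline y(t)$.

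Thus the oscillation of $y^r$ vanishes at every $t$. Moreover, $y^r(t)\to y(t+)$ at $t=0$ and at all but countably many other $t$. So $y^r\to y(\cdot+)$ in $M_1$, and Lemma 3.1 gives the first assertion.

Conversely, assume (N) and $M_1$-convergence, and let $x\in\Sigma$. By Theorem 2.2, $y$ is spike-free. If (3.6) fails, then $y^{r_k}(v_k)-y^{r_k}(u_k)\ge2\gamma>0$ along suitable sequences. By (3.3), for large $k$ there is a point $u_k'$ between $t$ and $u_k$ with $y^{r_k}(u_k')\ge y^{r_k}(v_k)-\gamma$. The triples $u_k',u_k,v_k$ contradict Lemma 3.1. Hence (3.6) holds on $\Sigma$. Since $\Sigma+\mathbb C_0=\Sigma$, Theorem 3.1 gives (R) and (S). □

### 3.5. Proofs of the corollaries

For continuous data, successive approximation in (2.1) gives $q-q_0\in\mathbb C_0$. Hence $\mathbf a$, $Z$ and $W-X_0+L_0F$ belong to $\mathbb C_0$. It follows that $X(0)=X_0$ and $L(0)=L_0$, and that types 2 and 3 coincide. Since $\nu_B\{t\}=\int\Delta F(t-s)\,d\mu_B(s)$, the finite values of $V_3$ and $V_4$ are

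$$V_3(B)=0,\qquad V_4(B)=\nu_B\{t\}\big(L(0+)-L(0)\big).\tag{3.7}$$

*Proof of Corollary 2.1.* Since $z(0)\ne0$, condition (R)(ii) holds, and $X$ and $L$ are right-continuous at $0$. So (S) says that every set of type 3 is of type 1 or of type 4.

Let $F^c$ be the continuous part of $F$. As $u\to t$, we have $\operatorname{sgn}z_u\to\operatorname{sgn}z_t$ in $F^c$-measure. For absolutely continuous $F^c$, this is the continuity of translation. In the other case, $\operatorname{sgn}z$ has only countably many discontinuities. The same convergence holds for the continuous part of $U$, which is absolutely continuous with respect to $U*F^c$.

Consequently, only atoms contribute to the limits in (R)(i) and, for $B$ of type 3, to the limits of $\operatorname{err}_B(z_u)$. This settles the case where $F$ has no atoms. If $F$ has an atom, it shows that (R)(i) is equivalent to steadiness of $z^\pm$ at all $s>0$.

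Assume steadiness, and let $B$ be of type 3. The atoms of $\nu_B$ in $[0,t)$ are the points $t-s$ such that some chain from $t$ to $s$ has all its interior points in $t-B$. The set $B$ fails to be of type 1 exactly when one of these atoms $t-s_-$ satisfies $z(s_-)=0$ and either

$$t-s_-\in B,\quad \epsilon_-(s_-)=-1,\qquad\text{or}\qquad t-s_-\notin B,\quad \epsilon_-(s_-)=1.$$

The same holds for type 4, with $s_+$ and $\epsilon_+$. So a set of type 3 that is of neither type 1 nor type 4 yields a resonance.

Conversely, given a resonance, take $B=\{a\in[0,t):q(t-a)\ge1\}$ and remove $t-s_\pm$ whenever $\epsilon_\pm(s_\pm)=1$. This set is of type 3 and of neither type 1 nor type 4. □

*Proof of Corollary 2.2.* Let $\rho=\lambda m$. If $q_0\le1$, then (2.1) reads $z=h+F*z^+$, where $h=q_0-1+(\rho-q_0)\tilde F$. For $\rho\le1$ this gives $z=h$. For $\rho>1$, successive approximation shows that $z$ is nondecreasing and vanishes only at the unique zero of $h$.

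If $q_0>1$, substitution shows that $z(t)=q_0-1+(\rho-1)t/m$ up to its first zero $s_0\le\infty$, and that $z(t)=(\rho-1)\tilde F(t-s_0)$ afterward.

In every case $z$ is continuous and monotone on $\mathbb R_+$, and its zero set is empty, a point or a half-line. So $z^\pm$ are steady everywhere and there is no resonance. For $q_0\ne1$, Corollary 2.1 applies.

For $q_0=1$, condition (R) holds as before. The sign of $z$ is constant on $(0,\infty)$, so the four types coincide. Since $L(0+)\le X_0^+=L(0)$, (3.7) gives (S). Theorem 2.3 completes the proof. □

### 3.6. Proof of Theorem 2.4

Let $r_n=n/c_n$ and $L_0^n=g(X_0^n,r_n(q_0-1))$. Multiplying identity (3.21) of [10] by $\sqrt n/c_n$ gives

$$X^n=\Psi_{r_n}\big(L_0^n(1-F)+(X_0^n-L_0^n)(1-\tilde F)+Y^n-F*Y^n+R^n\big).$$

Here $c_nR^n=\sqrt n\,Z^n-\sqrt k\,S^k$, where $k=Q_0^n\wedge n$ and $Z^n$ is the service noise of [10]. By Lemma 3.2 of [10], which assumes only convergence on the fluid scale, the $\|Z^n\|_T$ are tight. The $\|S^k\|_T$ are tight by hypothesis and independence. Hence $\|R^n\|_T\to0$ in probability.

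By (3.2) and Skorohod's representation, it suffices to treat deterministic paths with

$$X^n=\Psi_{r_n}(W'+Y^n-F*Y^n),\qquad Y^n\to Y\ \text{in }M_1,$$

where $W'$ satisfies (R) and (S). Note that $(F*Y^n)_u=PY^n_u$, and that $Y^n(u)\to Y(t)$ as $n\to\infty$ and $u\to t$ whenever $Y$ is continuous at $t$.

Let $A$ be the set of atoms of $U$. Let $N$ be the countable set of Lemma 4.2, enlarged by the atoms of $F$ and $\tilde F$. We may assume that no jump time of $Y$ lies in $N+A-A$, and that no difference of distinct jump times lies in $A-A$. Fix $t$, and let $n\to\infty$ and $u\to t$.

Suppose first that $Y$ is continuous at all points of $t-A$. Then $\|Y^n_u-Y_t\|_U\to0$, and in particular $X^n(t)\to X(t)$. We can approximate $Y_t$ in $\|\cdot\|_U$ by functions $h_t$ with $h\in\mathbb C_0$. So for each $\varepsilon>0$ there is $x\in W'+\mathbb C_0$ with $\limsup|X^n(u)-\Psi_{r_n}x(u)|<\varepsilon$. By Section 3.4, the oscillation of $X^n$ vanishes at $t$.

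Otherwise, $Y$ jumps at $t-s_0$ for exactly one $s_0\in A$, and $t\notin N+A$. Then $\|W'_u-W'_t\|_U\to0$. By Lemma 4.2 and Fubini's theorem, $r_nz_u\to\infty z_t$ in $U*F$-measure. Thus (A.2) gives $X^n(u)-G(Y^n(u-s_0))\to0$, where

$$G(b)=\Phi\big(\phi+b(\mathbf 1_{\{s_0\}}-P\mathbf 1_{\{s_0\}}),\infty z_t\big)$$

for a fixed $\phi\in\mathbb B$. Again by (A.2), $G(b)-G(b')=(b-b')(\mu-\mu*F)\{s_0\}$. The last factor is bounded, nonpositive if $s_0>0$, and nonnegative if $s_0=0$. So $G$ is Lipschitz and monotone, and the oscillation again vanishes at $t$.

The same argument with $Y^n=Y$ gives $w_T(X,\delta)\to0$ as $\delta\to0$, so $X$ has one-sided limits. By (S), $X(0+)=X(0)$. Hence $X^n(t)\to X(t+)$ at $0$ and at all but countably many other $t$, and $M_1$-convergence follows. □

## 4. Proof of Theorem 3.1

### 4.1. Sufficiency of (R)

**Lemma 4.1.** *Suppose that functions $f^r\in\mathbb D$ decrease, as $r\uparrow\infty$, to a locally bounded function $f$ with one-sided limits. Then, for $t$ outside a countable set, $f$ and all $f^R$ with $R\in\mathbb N$ are continuous at $t$, and $f^r(u)\to f(t)$ as $r\to\infty$ and $u\to t$.*

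*Proof.* Each of these functions has countably many discontinuities, and $f\le f^r\le f^R$ for $r\ge R$. □

Assume (R), and let $x\in x^\circ+\mathbb C_0$. Define $y^{r,0}=x$ and $y^{r,j+1}=x+F*g(y^{r,j},rz)$. For finite $r$ these functions belong to $\mathbb D$. They are nonincreasing in $r$ and satisfy

$$(y^{r,j})^\pm\le U*x^\pm.\tag{4.1}$$

As $j\to\infty$ they converge to $y^r$, uniformly in $r$ and on compact time intervals. It is therefore enough to prove (3.6) for each $j$. The case $j=0$ is clear.

Suppose that $f^r=y^{r,j}$ satisfies (3.6), and let $f$ be its limit as $r\to\infty$. Lemma 4.1 then applies. We must show that $\limsup\int D\,dF\le0$ as $r\to\infty$ and $u,v\rightrightarrows t$, where

$$D(s)=g\big(f^r(v-s),rz(v-s)\big)-g\big(f^r(u-s),rz(u-s)\big).$$

The function $D$ is bounded. It is eventually zero at each $s>t$, and also at $s=t$ if $u,v<t$. We use the identity

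$$g(c,b')-g(c,b)=\big(c^+\wedge b^--c^+\wedge b'^-\big)+\big(c^-\wedge b^+-c^-\wedge b'^+\big).\tag{4.2}$$

Let $s\le t$ be an atom of $F$, and put $c=f^r(u-s)$. By the induction hypothesis and (4.2),

$$D(s)\le o(1)+c^+\lambda^-+c^-\lambda^+,\qquad \lambda^\pm=\sup_{r'>0}\big(1\wedge r'z^\pm(u-s)-1\wedge r'z^\pm(v-s)\big).$$

If $s<t$, then $\lambda^\pm\to0$ by (R)(i) with $I=\{s\}$. If $s=t<u$, then (4.1) gives $c^\pm\to0$ unless $\pm x(0)>0$, and in that case $\lambda^\mp\to0$ by (R)(ii). By Fatou's lemma, the contribution of the atoms has nonpositive upper limit.

Let $\zeta(s)=f(t-s)$ if $s\in[0,t)$ is not an atom of $F$, and let $\zeta(s)=0$ otherwise. By Lemma 4.1, the remaining contribution is

$$\int\big(g(\zeta,rz_v)-g(\zeta,rz_u)\big)\,dF+o(1).$$

If $\zeta$ is replaced by a step function $\sum c_i\mathbf 1_{I_i}$ on $[0,t)$, then (4.2) bounds this integral by $\sum(c_i^+\Lambda^-_{I_i}+c_i^-\Lambda^+_{I_i})$, which tends to zero. Step functions are dense in $L^1([0,t),F)$, and $g$ is 1-Lipschitz in its first argument. This completes the induction.

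### 4.2. Necessity of (R)

**Lemma 4.2.** *Suppose that* (3.6) *holds for all $x\in x^\circ+\mathbb C_0$. There is a countable set $N\ni0$ such that, for $t\notin N$, the $[-\infty,\infty]$-valued functions $rz_u$ converge to $\infty z_t$ in $F$-measure as $r\to\infty$ and $u\to t$.*

*Proof.* Let $N$ contain $0$ and the exceptional sets of Lemma 4.1 for the families $\Psi_rx^{j,\pm}$ from (3.5). Let it also contain every $a+s$, where $a$ is an atom of $F$ and $s$ is zero or a jump time of $z$. For $t\notin N$ we have $F\{t\}=0$, and $z_u\to z_t$ $F$-a.e. It remains to prove that $F\{z_t=0,\ z_u\ne0\}\to0$.

Take $x=x^{j,\pm}$ with $j>t$, and take $R\in\mathbb N$. If $s<t-1/j$ and $z_u(s)\to0$, then (3.5) gives $p^R(u-s)\ge\frac12\mathbf 1_{\{\pm z_u(s)<0\}}$ for $u$ near $t$. By (3.4) and dominated convergence,

$$\limsup_{u\to t}F\{s<t-1/j:\ z_t(s)=0,\ \pm z_u(s)<0\}\le2\big(y^R(t)-y(t)\big).$$

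Let $R\to\infty$ and then $j\to\infty$. □

Assume (3.6) for all $x\in x^\circ+\mathbb C_0$. Fix $t$ and a side of $t$. Let $\mathbb K$ be the set of $\phi\in\mathbb B$ such that

$$\limsup\big(\Phi(\phi,rz_v)-\Phi(\phi,rz_u)\big)\le0$$

as $r\to\infty$ and $u,v\rightrightarrows t$ on that side. By (A.3) and homogeneity, $\mathbb K$ is a cone that is closed for $\|\cdot\|_U$.

By (3.1) and (3.6), for every $x\in x^\circ+\mathbb C_0$, the cone contains $x_{t-}$ if the side is the left one, and $x_t$ if it is the right one. The functions $h_t$ with $h\in\mathbb C_0$ are dense in $\mathbb B_t$. Therefore

$$\mathbb B_t\subset\mathbb K,\quad\text{and on the right side}\quad \mathbb B_t+c\,x^\circ(0)\mathbf 1_{\{t\}}\subset\mathbb K\ \text{ for all }c\ge0.\tag{4.3}$$

Suppose that (R) fails. By (4.2), there are $u_k,v_k\rightrightarrows t$ on a fixed side, numbers $r_k>0$ and $\gamma>0$, a sign $\epsilon\in\{-1,1\}$ and a set $I$ such that

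$$\int_I\psi_k\,dF\ge\gamma,\qquad \psi_k=g(\epsilon,r_kz_{v_k})-g(\epsilon,r_kz_{u_k}).$$

Either $I$ is an interval in $[0,t)$, or else $I=\{t\}$, the side is the right one and $\epsilon x^\circ(0)>0$. Since $z_{v_k}-z_{u_k}\to0$ pointwise, we must have $r_k\to\infty$.

Passing to a subsequence, let $\psi_k\to\psi$ in the weak-star topology of $L^\infty([0,t],U)$. Put

$$B=I\cap\{\psi>0\},\qquad\zeta=\epsilon\mathbf 1_B,\qquad\phi_k=\zeta-Pg(\zeta,r_kz_{u_k}),\qquad\omega_k=P(\mathbf 1_B\psi_k).$$

The function $\phi_k$ is chosen so that $\zeta$ solves (A.1) with data $(\phi_k,r_kz_{u_k})$. With data $(\phi_k,r_kz_{v_k})$, the residual of $\zeta$ is $\omega_k$. Lemma A.1 gives

$$\Phi(\phi_k,r_kz_{v_k})-\Phi(\phi_k,r_kz_{u_k})\ge\omega_k(0)-\|\omega_k^-\|_U.\tag{4.4}$$

If $t-s\notin N$, Lemma 4.2 shows that $\phi_k(s)$ converges and $\omega_k(s)\to0$. Only countably many $s$ are left. Along a further subsequence, therefore, the $\phi_k$ converge boundedly and everywhere to some $\phi$.

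If $I\subset[0,t)$, then $\phi\in\mathbb B_t$. If $I=\{t\}$, then $\phi$ vanishes beyond $t$ and $\epsilon\phi(t)\ge1-F(0)>0$. In both cases $\phi\in\mathbb K$ by (4.3). So the left-hand side of (4.4) has nonpositive upper limit.

If $s$ is an atom of $U$, then $\delta_s*F\le U/U\{s\}$. Weak-star convergence then gives $\omega_k(s)\to P(\mathbf 1_B\psi)(s)\ge0$. Thus $\omega_k^-\to0$ outside a countable set that contains no atom of $U$, and so $\|\omega_k^-\|_U\to0$. Finally,

$$\omega_k(0)\to\int_B\psi\,dF\ge\int_I\psi\,dF\ge\gamma.$$

This contradicts (4.4), and part 1 is proved.

### 4.3. Completion of the proof of Theorem 3.1

Assume (R), and write $L=g(y,\infty z)=y^+\mathbf 1_{\{z\ge0\}}-y^-\mathbf 1_{\{z>0\}}$. By part 1, $y(0+)$ exists. By (4.1), it is zero or has the sign of $x(0)$. If $F$ has an atom, (R)(ii) makes the relevant indicator constant on some interval $(0,\delta)$, so $L(0+)$ exists. By (3.2) with $T\downarrow0$, the values of $y$ and $L$ at $0$ and $0+$ depend only on $x(0)$.

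Fix $t>0$. Put $\beta_1=\beta_2=0$ and

$$\beta_3(s)=\big(\Delta x^\circ(t-s)+L(0)\Delta F(t-s)\big)\mathbf 1_{\{s<t\}}.$$

Define $\beta_4$ in the same way, with $L(0+)$ in place of $L(0)$. Then $V_i(B)=\int\beta_i\,d\mu_B$ when $B$ is of type $i$. For $\phi\in\mathbb B_t$, set

$$G_1(\phi)=\lim_{u\uparrow t}\Phi(\phi,\infty z_u),\qquad G_2(\phi)=\Phi(\phi,\infty z_{t-}),$$

$$G_3(\phi)=\Phi(\phi+\beta_3,\infty z_t),\qquad G_4(\phi)=\lim_{u\downarrow t}\Phi(\phi+\beta_4,\infty z_u).$$

For $\phi=x_{t-}$ with $x\in x^\circ+\mathbb C_0$, these four quantities equal $y(t-)$, $\check y(t)$, $y(t)$ and $y(t+)$. The first two identities follow from (3.1) and (A.3). For the last two, let $u\ge t$. The function $y(u-s)\mathbf 1_{\{s<t\}}$ solves (A.1) with $f=\infty z_u$ and free term

$$\Big(x(u-s)+\int_{[t-s,\,u-s]}L(u-s-a)\,dF(a)\Big)\mathbf 1_{\{s<t\}}.$$

This term equals $x_{t-}+\beta_3$ when $u=t$, and it converges boundedly to $x_{t-}+\beta_4$ as $u\downarrow t$.

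The functions $x_{t-}$ are dense in $\mathbb B_t$. By (A.3), the limits defining $G_1$ and $G_4$ therefore exist on all of $\mathbb B_t$. By (3.3), $G_1\le G_2$ and $G_4\le G_3$. Furthermore, $\overline y(t)=y(t-)\vee y(t+)$ for all $x\in x^\circ+\mathbb C_0$ if and only if

$$G_2\vee G_3=G_1\vee G_4\quad\text{on }\mathbb B_t.\tag{4.5}$$

By Lemma A.2,

$$G_i(\phi)\ge\sup_B\Big(\int\phi\,d\mu_B+V_i(B)\Big),$$

with equality for $i=2,3$. Hence (S) implies (4.5).

Conversely, fix $B$ and take $\phi_B$ from Lemma A.3. Lemmas A.2 and A.3 give, for $i=1,\dots,4$,

$$\lim_{M\to\infty}\Big(G_i(M\phi_B)-M\int\phi_B\,d\mu_B\Big)=V_i(B).$$

So (4.5) implies $V_2(B)\vee V_3(B)=V_1(B)\vee V_4(B)$. The requirement at time zero is the same in (S) and in the definition of a spike-free path. Part 2 is proved. □

## APPENDIX A: COMPARISON LEMMAS FOR CONVOLUTION EQUATIONS

Let $U=\sum_{k\ge0}F^{*k}$, which is locally finite because $F(0)<1$. Let $\mathbb B$ be the space of bounded Borel functions on $\mathbb R_+$ with bounded support. Let $\mathbb B_t$ consist of those that vanish on $[t,\infty)$. Put

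$$P\phi(s)=\int\phi(s+a)\,dF(a),\qquad\|\phi\|_U=\int|\phi|\,dU.$$

Since $U=\delta_0+U*F$, we have $\|P\phi\|_U\le\|\phi\|_U$.

The function $g(\cdot,b)$ is nondecreasing and 1-Lipschitz, and it vanishes at zero. Hence, for $\phi\in\mathbb B$ and Borel $f:\mathbb R_+\to[-\infty,\infty]$, the equation

$$\xi=\phi+Pg(\xi,f)\tag{A.1}$$

has a unique solution $\xi\in\mathbb B$. Indeed, if $\phi$ vanishes beyond $T$, the $k$th increment of the successive approximations is at most $F^{*k}(T)\|\phi\|_\infty$. This also gives $\|\xi\|_\infty\le U(T)\|\phi\|_\infty$, and it shows that $\xi\in\mathbb B_t$ if $\phi\in\mathbb B_t$. We define $\Phi(\phi,f)=\xi(0)$. Clearly $\Phi(c\phi,cf)=c\Phi(\phi,f)$ for $c>0$.

**Lemma A.1.** *Let $\zeta\in\mathbb B$ have residual $\omega=\phi+Pg(\zeta,f)-\zeta$. Then $\Phi(\phi,f)-\zeta(0)=\int\omega\,d\mu$ for a measure $\mu$ satisfying $\delta_0\le\mu\le\delta_0+\mu*F\le U$.*

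*Proof.* We have $\xi-\zeta=\omega+P(\theta(\xi-\zeta))$ for a Borel function $\theta$ with values in $[0,1]$. Iteration gives the claim, with $\mu=\sum_{k\ge0}\mathbf E[\theta(\sigma_1)\cdots\theta(\sigma_k);\sigma_k\in\cdot\,]$. □

Take for $\zeta$ the solution $\xi'$ with data $(\phi',f')$. This gives

$$\Phi(\phi,f)-\Phi(\phi',f')=\int(\phi-\phi')\,d\mu+\int\big(g(\xi',f)-g(\xi',f')\big)\,d(\mu*F).\tag{A.2}$$

In particular,

$$|\Phi(\phi,f)-\Phi(\phi',f)|\le\|\phi-\phi'\|_U.\tag{A.3}$$

In the next two lemmas, $t>0$ and $f$ is a real-valued Borel function. The first is the usual verification argument of optimal stopping.

**Lemma A.2.** *For $\phi\in\mathbb B_t$ and every Borel $B\subset[0,t)$,*

$$\Phi(\phi,\infty f)\ge\int\phi\,d\mu_B-U(t)\|\phi\|_\infty\operatorname{err}_B(f).$$

*Equality holds for some $B$ with $\operatorname{err}_B(f)=0$.*

*Proof.* Since $\mu_B=\delta_0+\mathbf 1_B\nu_B$, integrating (A.1) gives

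$$\xi(0)-\int\phi\,d\mu_B=\int_{[0,t)}\big(g(\xi,\infty f)-\mathbf 1_B\xi\big)\,d\nu_B.$$

The integrand is at least $-|\xi|$, and it is nonnegative outside the set measured by $\operatorname{err}_B(f)$. It vanishes for $B=[0,t)\cap(\{f>0\}\cup\{f=0,\ \xi>0\})$. □

**Lemma A.3.** *For Borel $B\subset[0,t)$, let $\zeta=\mathbf 1_B-\mathbf 1_{[0,t)\setminus B}$ and $\phi_B=\zeta-P\zeta^+$. If $\beta\in\mathbb B_t$ and $M\ge U(t)\|\beta\|_\infty$, then*

$$\Phi(M\phi_B+\beta,\infty f)\le\int(M\phi_B+\beta)\,d\mu_B-\frac{M-U(t)\|\beta\|_\infty}{1+U(t)}\operatorname{err}_B(f).$$

*Proof.* Choose $B'$ with $\operatorname{err}_{B'}(f)=0$ that attains equality in Lemma A.2 for $M\phi_B+\beta$. Let $\alpha=\nu_{B'}(B\triangle B')$. Then

$$\int\phi_B\,d\mu_{B'}=\zeta(0)+\int(\mathbf 1_{B'}\zeta-\zeta^+)\,d\nu_{B'}=\zeta(0)-\alpha,\qquad\int\phi_B\,d\mu_B=\zeta(0).$$

Iterating the identity

$$\mu_{B'}-\mu_B=(\mathbf 1_{B'}-\mathbf 1_B)\nu_{B'}+\mathbf 1_B\big((\mu_{B'}-\mu_B)*F\big)$$

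shows that $\mu_{B'}-\mu_B$ has total variation at most $U(t)\alpha$. Therefore

$$\Phi(M\phi_B+\beta,\infty f)\le\int(M\phi_B+\beta)\,d\mu_B-\big(M-U(t)\|\beta\|_\infty\big)\alpha.$$

The set of violations of $B$ is contained in the union of $B\triangle B'$ and the set of violations of $B'$. Its $\nu_{B'}$-measure is thus at most $\alpha$. It follows that $\operatorname{err}_B(f)\le(1+U(t))\alpha$, which completes the proof. □
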